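\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Ad}{\mathrm{Ad}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\s{\sigma}

\title{\textsc{\textbf{Global differentiable rigidity and its failure for quasiperiodic cocycles in compact Lie groups}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study measurable conjugations between a smooth quasiperiodic cocycle in $\T^d\times G$, where $G$ is a compact connected Lie group, and a constant cocycle. No closeness to constants is assumed. For $d=1$, we prove that all such conjugations are smooth exactly when the constant cocycle is Diophantine. For arbitrary $d$, the same criterion holds for continuous conjugations. For $d\ge2$ and $G$ non-abelian, global rigidity fails: over almost every rotation, every constant is measurably conjugate to a smooth cocycle which is not even continuously reducible.
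\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a non-trivial compact connected Lie group, $\a\in\T^d$ a minimal rotation, $A\in C^\infty(\T^d,G)$ and $C\in G$. A measurable conjugation between the cocycles $(\a,A)$ and $(\a,C)$ is a measurable map $B:\T^d\to G$ such that
\begin{equation}\label{conj}
A(x)=B(x+\a)\,C\,B(x)^{-1}\quad\text{for a.e. }x.
\end{equation}
We call $B$ continuous, or smooth, if it agrees a.e.\ with such a map. Differentiable rigidity is the statement that $B$ is necessarily smooth.

Karaliolios \cite{Kar} proved rigidity for semisimple $G$ when $\a$ is Diophantine, $C$ is Diophantine with respect to $\a$, and $A$ is close to a constant. He removed the closeness assumption when $d=1$, $\a$ is recurrent Diophantine and the cocycle has degree $0$. On $U(n)$, there is an earlier local theorem of Hou and You \cite{HY} in the analytic class. Hou and Popov \cite{HP} proved local and recurrent Diophantine theorems in Gevrey classes. Almost reducible cocycles are studied further in \cite{KarRot}.

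For $d=1$, the recurrent Diophantine condition was removed for $SL(2,\R)$ cocycles by Fayad and Krikorian \cite{FK}. The closest result that we know in compact groups is due to Hou, Pan and Zhou \cite{HPZ}: analytic $SO(3)$ cocycles of degree $0$ are almost reducible over every irrational rotation. Their method needs analyticity. We know of no global rigidity result in non-abelian compact groups for $d\ge2$.

Our first theorem settles the one-frequency case. Diophantine pairs are introduced in Definition \ref{pair}. They include all pairs allowed in \cite{Kar}.

\begin{thm}\label{one}
Let $d=1$. The following are equivalent.
\begin{enumerate}
\item $(\a,C)$ is a Diophantine pair.
\item For every smooth $A$, every measurable solution $B$ of \eqref{conj} is smooth.
\end{enumerate}
\end{thm}

With several frequencies, one point of continuity is enough.

\begin{thm}\label{cont}
Let $d\ge1$. If $(\a,C)$ is a Diophantine pair and $A$ is smooth, every solution of \eqref{conj} which is continuous at one point is smooth. If $(\a,C)$ is not a Diophantine pair, there is a smooth $A$ for which \eqref{conj} has a continuous solution that is not smooth.
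\end{thm}

It is then natural to expect Theorem \ref{one} to hold for every $d$, as it does for abelian $G$. Our main result is that it does not.

\begin{thm}\label{counter}
Let $d\ge2$, let $G$ be non-abelian, and suppose that $(\a_1,\a_2)$ is Diophantine of exponent $2.01$, which is the case for almost every $\a$. Then for every $C\in G$ there is $A\in C^\infty(\T^d,G)$, homotopic to a constant, such that $(\a,A)$ is measurably conjugate to $(\a,C)$ but is not continuously conjugate to any constant.
\end{thm}

Thus the local theorem of \cite{Kar} becomes false for $d\ge2$ if the closeness assumption is dropped. When $G$, $\a$ and $C$ satisfy its other hypotheses, that theorem also shows that our cocycles are not almost reducible. We do not decide what happens for the null set of Diophantine vectors left out by Theorem \ref{counter}, or for analytic cocycles with $d\ge2$.

The positive results use neither a K.A.M.\ scheme nor renormalization. We bound the derivatives of the iterates by interpolation, in the tradition of the theory of circle diffeomorphisms \cite{Yoc}, and conclude by a spectral argument. Our starting point, Lemma \ref{sublin}, is a form of the vanishing of the degree of \cite{Kri,Fra}. Examples like the one in the second half of Theorem \ref{cont} are known, see \cite{KarInv}.

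The cocycle of Theorem \ref{counter} is a limit of conjugates, as in the method of Anosov and Katok \cite{AK}. The rotation is Diophantine, however, so the smoothness of the limit needs a different mechanism. The changes of basis that we use come from multidimensional continued fractions \cite{KLM}. Lemma \ref{fact} is a small-data relative of the nonlinear Fourier transform \cite{TT}, and the path \eqref{path} imitates selective excitation in magnetic resonance \cite{PNM}.

\section{Facts from algebra and arithmetics}

\subsection{The group $SU(2)$}
We fix a basis $\s_1,\s_2,\s_3$ of $su(2)$ with $\s_\nu^2=-1$ and $\s_1\s_2=\s_3$. Then $\Ad(e^{\pi t\s_\nu})$ is the rotation by $2\pi t$ about $\s_\nu$. In particular it is $1$-periodic in $t$.

\subsection{General compact groups}\label{roots}
We embed $G$ in some $U(N)$ so that $C=\mathrm{diag}(e^{2i\pi a_1},\dots,e^{2i\pi a_N})$, and we write $|\cdot|$ for the operator norm. The complexified Lie algebra $\mathfrak g_\C$ carries an $\Ad$-invariant Hermitian product. Since $C$ lies in a maximal torus, $1$ is an eigenvalue of $\Ad(C)$.

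If $G$ is non-abelian, any root of this torus gives a morphism $\iota:SU(2)\to G$ with kernel contained in $\{\pm1\}$. It also gives a decomposition $C=\iota(e^{c\s_3})C'$, with $c\in\R$ and $C'$ commuting with the image of $\iota$.

\subsection{Calculus and functional spaces}
We write $\|\cdot\|_r$ for the $C^r$ norm, $e_k(x)=e^{2i\pi k\cdot x}$, and $\lesssim$ for an inequality up to a constant, which may depend on the order of differentiation. We use Hadamard's interpolation inequalities, in particular $\|f\|_s\lesssim\|f\|_0^{1-s/r}\|f\|_r^{s/r}$, and their consequence $\|fg\|_r\lesssim\|f\|_r\|g\|_0+\|f\|_0\|g\|_r$. By Leibniz's rule, unitary-valued maps $f_i$ satisfy
\begin{equation}\label{leib}
\|f_i\|_s\le\lambda_i^s\ \ (s\le r,\ i\le m)\quad\Longrightarrow\quad\|f_1\cdots f_m\|_s\le(\lambda_1+\dots+\lambda_m)^s\ \ (s\le r).
\end{equation}

\subsection{Arithmetics}
Let $|\cdot|_\Z$ denote the distance to $\Z$. A vector $\a$ is Diophantine of exponent $\tau$ if $|k\cdot\a|_\Z\gtrsim|k|^{-\tau}$ for $k\ne0$. For $\tau>d$ this holds for almost every $\a\in\T^d$.

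\begin{defn}\label{pair}
We call $(\a,C)$ a \emph{Diophantine pair} if there is $\tau>0$ such that, for every eigenvalue $e^{2i\pi a}$ of $\Ad(C)$, the inequality $|k\cdot\a-a|_\Z\ge|k|^{-\tau}$ holds for all but finitely many $k\in\Z^d$.
\end{defn}

Taking $a=0$ shows that $\a$ is then Diophantine.

For $d=1$, every denominator $q$ of the continued fraction of $\a$ satisfies $|k\a|_\Z\ge1/(2q)$ for $0<|k|<q$. If $\a$ is Diophantine, there is $\kappa>1$ such that $[T,T^\kappa]$ contains a denominator for all large $T$.

\section{Cocycles in $\T^d\times G$}

\subsection{The dynamics}
The iterates of $(\a,A)$ are $(t\a,A_t)$, $t\in\Z$, where $A_{t+t'}=A_t(\cdot+t'\a)A_{t'}$ and $A_1=A$. Under \eqref{conj},
\begin{equation}\label{iter}
A_t=B(\cdot+t\a)\,C^t\,B^{-1}.
\end{equation}
For $T\ge1$ put $\cN_r(T)=\max_{|t|\le T}\|A_t\|_r$. Negative times give the same norms as positive ones. Interpolation and \eqref{leib} give
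\begin{equation}\label{subm}
\cN_r(mT)\lesssim m^r\cN_r(T)\quad(m\ge1),\qquad\text{in particular}\quad\cN_r(T)\lesssim T^r.
\end{equation}

\subsection{Conjugation between constants}\label{toy}
Suppose that $B$ and $B'$ conjugate $A$ to constants $C$ and $C'$. Then $X=B'^{-1}B$ satisfies $X(\cdot+\a)C=C'X$. In eigenbases of $C$ and $C'$, each entry of $X$ is an eigenfunction of the rotation, hence a multiple of a character. So $X$ is smooth, as observed in \cite{Kar}. Consequently, $(\a,A)$ is continuously conjugate to some constant only if $B$ itself is continuous.

\subsection{Spectral cut-offs}
Assume \eqref{conj}. We define unitary operators on $L^2(\T^d,M_N(\C))$ and $L^2(\T^d,\mathfrak g_\C)$ by
\[
\cU X=(AX)(\cdot-\a)\,C^{-1},\qquad\cV f=(\Ad(A)f)(\cdot-\a).
\]
If $E_{ij}$ are the matrix units, the maps $BE_{ij}e_k$ form an eigenbasis of $\cU$, with eigenvalues $e^{2i\pi(a_i-a_j-k\cdot\a)}$. Similarly, if $\Ad(C)Y=e^{2i\pi a}Y$, then $e_k\Ad(B)Y$ is an eigenvector of $\cV$ with eigenvalue $e^{2i\pi(a-k\cdot\a)}$, and such vectors span.

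Let $\Pi$ denote the projection on the fixed vectors of either operator. The fixed space of $\cU$ is finite-dimensional and contains $B$. Since smooth maps are dense, we can fix a smooth $X_0$ with $\Pi X_0=B$.

Let $\varphi$ be smooth and supported in $[-1,1]$, and let $T>2$. We denote by $\varphi_T(\cU)$ the operator that multiplies an eigenvector of eigenvalue $e^{2i\pi\lambda}$, $|\lambda|\le1/2$, by $\varphi(T\lambda)$. We define $\varphi_T(\cV)$ likewise. Since $\varphi_T(\cU)=\sum_tT^{-1}\hat\varphi(t/T)\,\cU^t$, \eqref{subm} gives, for fixed smooth $X$ and $f$ and every $r\ge0$,
\begin{equation}\label{cut}
\|\varphi_T(\cU)X\|_r+\|\varphi_T(\cV)f\|_r\lesssim\cN_r(T).
\end{equation}
This is uniform when $\varphi$ ranges over a bounded subset of $C^\infty$.

\section{Growth of the derivatives}

Throughout this section we assume \eqref{conj}. We say that the cocycle has \emph{slow growth} if there is $\varsigma$, independent of $r$, such that $\cN_r(T)\lesssim T^\varsigma$ for every $r$.

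\subsection{Measurable conjugations}

\begin{lem}\label{sublin}
For every $r\ge1$, $\cN_r(T)=o(T^r)$.
\end{lem}

\begin{proof}
By \eqref{iter}, the family $(A_t)$ is precompact in $L^2$. Given $\delta>0$, its Fourier tails beyond some fixed order thus have $L^2$ norm at most $\delta$. Interpolating these tails between $L^2$ and $H^2$ gives $\|\nabla A_t\|_{L^2}\lesssim O_\delta(1)+\delta^{1/2}t$. Hence $\|\nabla A_t\|_{L^1}=o(t)$.

Now $|\nabla A_{mt}(x)|\le\sum_{i<m}|\nabla A_t(x+it\a)|$, and the rotation by $t\a$ is uniquely ergodic. Therefore $\limsup\cN_1(T)/T\lesssim\|\nabla A_t\|_{L^1}/t$ for every $t\ge1$. This proves the case $r=1$. The other cases follow by interpolation between $C^1$ and $C^{r+1}$.
\end{proof}

\subsection{Continuous conjugations}

\begin{prop}\label{slowcont}
If $B$ is continuous at one point, the cocycle has slow growth.
\end{prop}

\begin{proof}
The essential oscillation of $B$ at $x$ is upper semicontinuous in $x$, and it is invariant under the rotation. By minimality it vanishes everywhere. So $B$ is continuous, and the family $(A_t)$ is equicontinuous.

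Fix $r$ and $\delta>0$. By mollifying, we write $A_t$ as the sum of a map of $C^r$ norm $O_\delta(1)$ and a map of $C^0$ norm at most $\delta$. Hence, for $0<s<r$ and $|t|\le T$,
\[
\|A_t\|_s\lesssim O_\delta(1)+\delta^{1-s/r}\cN_r(T)^{s/r}.
\]
Leibniz's rule for $A_t(\cdot+t'\a)A_{t'}$ gives, for integer $T$,
\[
\cN_r(2T)\le(2+O(\delta))\,\cN_r(T)+O_\delta\big(\cN_r(T)^{1-1/r}\big).
\]
For $\delta$ small this is at most $3\cN_r(T)+O_\delta(1)$. Thus $\cN_r(T)\lesssim T^2$.
\end{proof}

\subsection{One frequency}
Let $d=1$, fix $r\ge1$, and put $\e(T)=\cN_r(T)/T^r$. This tends to $0$ by Lemma \ref{sublin}.

\begin{lem}\label{step}
For all large denominators $q$ of $\a$, we have $\cN_r(q/\e(q))\lesssim q^r$.
\end{lem}

\begin{proof}
Write $\e=\e(q)$ and $T=10Nq$. We use the submultiplicative norm $|Y|_q=\sum_{s\le r}\|\partial^sY\|_0/(s!\,q^s)$.

Call $E_{ij}e_k$ \emph{admissible} if $|a_i-a_j-k\a|_\Z\le2/T$ and $|k|\le q/(3N)$. Let $\cA$ be the algebra generated by the admissible elements. It is stable under adjoints and translations, and it contains $1$ and $C$.

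A non-zero product of admissible elements corresponds to a path in $\{1,\dots,N\}$. Along a simple cycle, the total frequency $k$ satisfies $|k|\le q/3$ and $|k\a|_\Z\le1/(5q)$, so that $k=0$. The frequency of a path therefore depends only on its endpoints, and it is at most $q/3$ in modulus. Each entry of an element of $\cA$ is thus a multiple of a single character, and
\begin{equation}\label{alg}
|Y|_q\lesssim\|Y\|_{L^1}\qquad(Y\in\cA).
\end{equation}

Take $\varphi$ equal to $1$ near $0$, and put $W=\varphi_T(\cU)X_0$ and $W'=T(\cU-1)W$. By \eqref{cut}, both maps have $C^0$ norm $O(1)$ and $C^r$ norm $O(\e q^r)$. Moreover $W\to B$ in $L^2$ as $q\to\infty$.

The maps $B^*W$ and $B^*W'$ contain only modes $E_{ij}e_k$ with $|a_i-a_j-k\a|_\Z\le1/T$. Hence $W^*W$ and $W^*W'$ contain only modes with $|a_i-a_j-k\a|_\Z\le2/T$. A smooth Fourier truncation at order $q/(3N)$ now gives, in the norm $|\cdot|_q$,
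\[
W^*W=Y+O(\e),\qquad W^*W'=Y'+O(\e),\qquad Y,Y'\in\cA,\quad|Y'|_q\lesssim1.
\]
Since $W^*W\to1$ in $L^1$, \eqref{alg} gives $|Y-1|_q\to0$. So $W$ is invertible, $|W^{\pm1}|_q\lesssim1$, and $W^{-1}\cU W=1+T^{-1}Y^{-1}Y'+O(\e/q)$. In other words,
\[
\tilde A:=W(\cdot+\a)^{-1}AW=M+O(\e/q)\qquad\text{for some }M\in\cA.
\]

The iterates $\tilde A_t=W(\cdot+t\a)^{-1}A_tW$ are bounded in $C^0$, and
\[
\tilde A_t-M_t=\sum_{i<t}\tilde A_{t-i-1}(\cdot+(i+1)\a)\,(\tilde A-M)(\cdot+i\a)\,M_i.
\]
Let $0\le t\le c_0q/\e$, with $c_0$ a small constant. This identity shows by induction that $\|M_t\|_0\lesssim1$. Since $M_t\in\cA$, we get $|M_t|_q\lesssim1$ from \eqref{alg}. After decreasing $c_0$, the same identity gives $|\tilde A_t|_q\lesssim1$, and so $|A_t|_q\lesssim1$. We remove $c_0$ by \eqref{subm}.
\end{proof}

\begin{prop}\label{slowone}
If $d=1$ and $\a$ is Diophantine, the cocycle has slow growth.
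\end{prop}

\begin{proof}
We may assume $r\ge4\kappa+1$. Write $\e(T)=T^{-\mu(T)}$. For large $T$, choose a denominator $q\in[T^{1/(2\kappa)},T^{1/2}]$ and put $\delta=\max(\e(q),T^{-1/2})$. Lemma \ref{step} gives $\e(q/\delta)\lesssim\delta^r$. Since $q/\delta\le T$ and $\delta$ is small, \eqref{subm} gives $\e(T)\le\delta^{r-1}$. Hence
\[
\mu(T)\ge\min\big(2\mu(q),(r-1)/2\big).
\]
For $T_0$ large, $\mu$ is bounded below by a positive number on $[T_0,T_0^{2\kappa}]$. Iterating $T\mapsto q$ leads into this interval, after a number of steps which tends to infinity with $T$. So $\mu(T)\ge(r-1)/2$ for all large $T$.

Finally, choose a denominator $q\in[T^{2/(r-1)},T^{2\kappa/(r-1)}]$. Then $q/\e(q)\ge T$, and Lemma \ref{step} gives $\cN_r(T)\lesssim q^r\le T^{4\kappa}$.
\end{proof}

\section{Proof of Theorems \ref{one} and \ref{cont}}

\subsection{Reducibility to a Diophantine constant}
By Propositions \ref{slowcont} and \ref{slowone}, the rigidity statements follow from the next result.

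\begin{prop}
Assume \eqref{conj}. If $(\a,C)$ is a Diophantine pair and the cocycle has slow growth, then $B$ is smooth.
\end{prop}

\begin{proof}
Let $f:\T^d\to\mathfrak g_\C$ be smooth, let $\varphi$ be supported in $1/4\le|\lambda|\le1$, and put $f_T=\varphi_T(\cV)f$. By \eqref{cut}, $\|f_T\|_r\lesssim T^\varsigma$ for every $r$. We claim that
\begin{equation}\label{decay}
\|f_T\|_r=O(T^{-\infty})\quad\text{for every }r,
\end{equation}
uniformly for $\varphi$ in a bounded set.

Put $\tilde f_T=\Ad(B)^{-1}f_T$. Its component in the $e^{2i\pi a}$-eigenspace of $\Ad(C)$ has only modes with $0<|k\cdot\a-a|_\Z\le1/T$. For large $T$, these satisfy $|k|\ge T^{1/\tau}$.

The eigenspaces are orthogonal, so $|f_T|^2=|\tilde f_T|^2$ has only modes with $|k\cdot\a|_\Z\le2/T$. Such a mode has $k=0$ or $|k|\ge(T/2)^{1/\tau}$. Since $|f_T|^2$ is $O(T^{2\varsigma})$ in every $C^r$, it is constant up to $O(T^{-\infty})$. Thus
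\[
\|f_T\|_0\le\|f_T\|_{L^2}+O(T^{-\infty}).
\]

Fix a trigonometric polynomial $P$ with $\|\Ad(B)^{-1}-P\|_{L^2}\le1/2$. The part of $Pf_T$ with $|k|\ge T^{1/\tau}$ is $O(T^{-\infty})$. Projecting $\tilde f_T=(\Ad(B)^{-1}-P)f_T+Pf_T$ on these modes gives
\[
\|f_T\|_{L^2}\le\tfrac12\|f_T\|_0+O(T^{-\infty})\le\tfrac12\|f_T\|_{L^2}+O(T^{-\infty}).
\]
Hence $\|f_T\|_{L^2}=O(T^{-\infty})$, and \eqref{decay} follows by interpolation.

Now decompose the function $(1-e^{2i\pi\lambda})^{-1}$, $0<|\lambda|\le1/2$, by a dyadic partition of unity. We obtain one smooth periodic function, and a sum over $T=4,8,\dots$ of terms $T\varphi^{(T)}(T\lambda)$, where the $\varphi^{(T)}$ form a bounded family as above. The first term defines an operator that preserves $C^\infty$, by \eqref{subm}. The sum, applied to $f$, converges in $C^\infty$ by \eqref{decay}. So there is a smooth $b$ with $f=\Pi f+b-\cV b$.

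We apply this to $f=(\partial_iA\,A^{-1})(\cdot-\a)$. For $t\ge1$,
\[
(\partial_iA_t\,A_t^{-1})(\cdot-t\a)=\sum_{m<t}\cV^mf=t\,\Pi f+b-\cV^tb.
\]
Lemma \ref{sublin} forces $\Pi f=0$, and therefore $\partial_iA_t=b(\cdot+t\a)A_t-A_tb$. By induction on $r$, the family $(A_t)$ is bounded in every $C^r$. The averages $T^{-1}\sum_{t<T}\cU^tX_0$ are then bounded in every $C^r$, and they converge to $B$ in $L^2$. So $B$ is smooth.
\end{proof}

\subsection{Reducibility to a Liouvillean constant}
Suppose that $(\a,C)$ is not a Diophantine pair. Then there are $Y\ne0$ with $\Ad(C)Y=e^{2i\pi a}Y$, and $k_n\to\infty$ with $|k_n\cdot\a-a|_\Z\le|k_n|^{-n}$. Put $Y_n=|k_n|^{-1/2}\,\mathrm{Re}(e_{k_n}Y)$. Then
\[
\|e^{Y_n(\cdot+\a)}Ce^{-Y_n}-C\|_r\lesssim|k_n|^{r-n}.
\]
Pass to a sufficiently sparse subsequence, and put $H_n=e^{Y_1}\cdots e^{Y_n}$. Then $H_n$ converges uniformly to a map $B$, and $H_n(\cdot+\a)CH_n^{-1}$ converges in $C^\infty$. The map $B$ varies by $\gtrsim|k_n|^{-1/2}$ over some distance $\lesssim|k_n|^{-1}$, so it is not Lipschitz. This completes the proof of both theorems.\qed

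\section{Proof of Theorem \ref{counter}}

Until the last subsection, $d=2$, $G=SU(2)$ and $C=e^{c\s_3}$. We put
\[
\omega=(1,\a_1,\a_2),\qquad L_n=\exp((3/2)^n),\qquad S_n=2^{n^2}.
\]

The idea is the following. At the scale $1/L_n$, the return time is $T_n\approx L_n^2$. A term oscillating at frequency $L_{n+1}$ can be produced, up to conjugation, from terms of frequency $L_n$. A \emph{carrier} twists the fibres until the required frequency is reached, and a \emph{signal} is applied in the twisted frame. The carrier has size about $L_{n+1}/(L_nT_n)=L_n^{-3/2}$. Its effect over the previous return time $T_{n-1}\approx L_n^{4/3}$ is small, so it can be produced in turn from level $n-1$. With one frequency we would have $T_n\approx L_n$, and no such room. Signals essentially keep their size while their frequency goes down. After many steps they are small in $C^\infty$ and can be discarded.

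\subsection{Reduction to a sequence of conjugations}
For $F:\T^3\to su(2)$, let $\Phi_F^t(z)$ solve $\partial_t\Phi=F(z+t\omega)\Phi$, $\Phi^0=1$. For $Z:\T^3\to SU(2)$, put $Z*F=(\partial_\omega Z)Z^{-1}+\Ad(Z)F$. This is a group action, and
\[
\Phi^t_{Z*F}(z)=Z(z+t\omega)\,\Phi_F^t(z)\,Z(z)^{-1}.
\]

\begin{prop}\label{main}
There are smooth maps $P_n:\T^3\to su(2)$ and $Z_n:\T^3\to SU(2)$, and integers $j_n\to\infty$, defined for $n\ge n_0$, such that:
\begin{enumerate}
\item[(a)] $P_n\to c\s_3$ uniformly;
\item[(b)] for $s\le j_n$, $\|Z_n\|_s\le L_n^{2s}$ and $\|Z_n*P_{n+1}-P_n\|_s\le L_n^{2s-j_n/2}$;
\item[(c)] $|Z_n-1|\le L_n^{-1/20}$ outside a set of measure $25n/S_n$;
\item[(d)] for some $w_n\in\R^3$ with $|w_n|\le L_n^{-7/5}$, we have $|Z_n(z+w_n)-Z_n(z)\s_3|\le L_n^{-1/20}$ on a set of measure $1/(4S_n)$.
\end{enumerate}
\end{prop}

We first deduce the theorem in the present case. Put $H_n=Z_{n_0}\cdots Z_{n-1}$ and $F_n=H_n*P_n$. By (b) and \eqref{leib}, $\|H_n\|_s\lesssim L_n^{4s/3}$ for each fixed $s$. Since
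\[
F_{n+1}-F_n=\Ad(H_n)(Z_n*P_{n+1}-P_n),
\]
(b) shows that $F_n$ converges in $C^\infty$ to some $F$. By (c) and the Borel--Cantelli lemma, $H_n$ converges a.e.\ to some $H$.

We have $H_n(z+t\omega)=\Phi^t_{F_n}(z)H_n(z)\Phi^t_{P_n}(z)^{-1}$. By (a), the set of convergence is therefore invariant under the flow, and on this set
\begin{equation}\label{flow}
H(z+t\omega)=\Phi_F^t(z)\,H(z)\,e^{-tc\s_3}.
\end{equation}
So $A(x)=\Phi_F^1(0,x)$ and $B(x)=H(0,x)$ satisfy \eqref{conj}. The map $A$ is smooth and homotopic to $1$.

By (c), $H=H_nZ_n+o(1)$ outside a set of measure $o(1/S_n)$. Also $|w_n|\,\|H_n\|_1\to0$. Hence (d) gives $H(z+w_n)=H(z)\s_3+o(1)$, uniformly on a set of positive measure. Since $w_n\to0$ and $\Ad(\s_3)\ne\mathrm{Id}$, the map $\Ad(H)$ does not agree a.e.\ with a continuous map. By \eqref{flow}, neither does $\Ad(B)$. We conclude by \S\ref{toy}.

We now prove Proposition \ref{main}.

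\subsection{Adapted coordinates}

\begin{lem}\label{bases}
For large $n$ there are $M_n\in GL(3,\Z)$ and a row vector $k_n\in\Z^3$ with the following properties. The first coordinate of $M_n\omega$ is positive and has maximal modulus. If we call it $1/T_n$ and put $c_n=c-2\pi k_n\cdot\omega$, then
\begin{gather*}
L_n^{1.99}\le T_n\le L_n^{2.02},\qquad|c_n|T_n\le3\pi,\qquad|M_n|+|k_n|\le L_n^{1.01},\\
|M_{n+1}M_n^{-1}|+|(k_{n+1}-k_n)M_n^{-1}|\le L_n^{0.53}.
\end{gather*}
\end{lem}

\begin{proof}
Let $L=L_n$ and $\eta=1/300$. For $k=(k^0,k^1,k^2)\in\R^3$ put
\[
[k]_n=\max(|k^1|/L,\ |k^2|/L,\ L^2|k\cdot\omega|).
\]
The unit ball of this norm has volume $8$, and $|k|\lesssim L[k]_n$. For $k\in\Z^3\setminus\{0\}$, the Diophantine condition gives $L^{-2}[k]_n\gtrsim(L[k]_n)^{-2.01}$, so that $[k]_n\gtrsim L^{-\eta}$. By Minkowski's second theorem, the last successive minimum of $\Z^3$ is $\lesssim L^{2\eta}$. Hence $\Z^3$ has a basis of vectors with $[\,\cdot\,]_n\lesssim L^{2\eta}$ (see \cite{Cas}). Suitably ordered and signed, these are the rows of $M_n$.

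We get $|M_n|\lesssim L^{1+2\eta}$ and $T_n\gtrsim L^{2-2\eta}$. From $\omega=M_n^{-1}(M_n\omega)$ and $|M_n^{-1}|\lesssim|M_n|^2$ we get $T_n\lesssim L^{2+4\eta}$. By Cramer's rule, the coordinates of any $k$ in this basis are $\lesssim L^{4\eta}[k]_n$. The rows of $M_{n+1}$ have $[\,\cdot\,]_n\lesssim L^{1/2+3\eta}$, so $|M_{n+1}M_n^{-1}|\lesssim L^{1/2+7\eta}$.

Finally, we obtain $k_n$ by rounding the coordinates of $(c/2\pi,0,0)$ in this basis. The two vectors differ by a combination of the rows of $M_n$ with coefficients of modulus at most $1/2$. This gives the remaining bounds.
\end{proof}

The \emph{coordinates of level $n$} are $(u,y)\in[0,1]\times\T^2$, defined by
\[
M_nz=(0,y)+uT_nM_n\omega.
\]
Thus $u$ is the first coordinate of $M_nz$, and $\partial_\omega=T_n^{-1}\partial_u$. Locally, the passage from $M_nz$ to $(u,y)$ is affine with bounded coefficients. We also put
\[
E_n(z)=\exp(2\pi(k_n\cdot z)\s_3),\qquad\cE(u)=\exp(uT_nc_n\s_3).
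\]
Note that $E_n^{-1}*(c\s_3)=c_n\s_3$, and that the derivatives of $\cE$ are bounded independently of $n$.

\subsection{A factorization lemma}
Let $w\ge1$ be an even submultiplicative weight on $\Z^\rho$. Let $\cW$ be the Banach algebra of matrix functions on $\T^\rho$ with the norm $\|f\|_\cW=\sum w(\ell)|\hat f(\ell)|$. Let $\cL\subset\Z^\rho$ be finite and symmetric. The factors of the product below may be taken in any prescribed order.

\begin{lem}\label{fact}
Let $\psi\in\cW$ be $su(2)$-valued, with $\|\psi\|_\cW$ below an absolute constant. Then there are $a_{\nu,\ell}(\lambda)\in su(2)$ and $\phi(\lambda,\cdot)\in\cW$, smooth in $\lambda\in[0,1]$ and vanishing at $\lambda=0$, such that
\[
\prod_{\nu\in\{1,3\}}\prod_{\ell\in\cL}\exp\big(\Ad(e^{\pi(\ell\cdot\theta)\s_\nu})\,a_{\nu,\ell}(\lambda)\big)=\exp\big(\lambda\psi(\theta)+\phi(\lambda,\theta)\big),
\]
and $\phi(\lambda,\cdot)$ has no Fourier mode in $\cL$. Moreover $|\partial_\lambda^sa_{\nu,\ell}|+\|\partial_\lambda^s\phi\|_\cW\lesssim\|\psi\|_\cW$, with constants depending only on $s$.
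\end{lem}

\begin{proof}
Let $f=\sum f_i\s_i$ be $su(2)$-valued with spectrum in $\cL$. Identify the plane of $\s_1,\s_2$ with $\C$. On it, $\Ad(e^{\pi(\ell\cdot\theta)\s_3})$ is multiplication by $e_\ell(\theta)$. Let $a_{3,\ell}(f)$ be the Fourier coefficients of $f_1\s_1+f_2\s_2$, seen as a complex function. In the same way, using the plane of $\s_2,\s_3$, let $a_{1,\ell}(f)$ be those of $f_3\s_3$.

The terms $\Ad(e^{\pi(\ell\cdot\theta)\s_\nu})a_{\nu,\ell}(f)$ are linear in $f$ and add up to $f$. The sum of their $\cW$-norms is at most an absolute constant times $\|f\|_\cW$. The logarithm $\Gamma(f)$ of the product of their exponentials is therefore a power series $f+O(\|f\|_\cW^2)$, with a majorant independent of $\rho$, $w$, $\cL$ and the order.

Let $\Pi_\cL$ be the projection on the modes in $\cL$. The analytic inverse function theorem solves $\Pi_\cL\Gamma(f)=\lambda\Pi_\cL\psi$, with absolute bounds on all derivatives of the inverse. We take $a_{\nu,\ell}(\lambda)=a_{\nu,\ell}(f)$ and $\phi=\Gamma(f)-\lambda\psi$.
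\end{proof}

\subsection{Packets}
We choose integers $j_n\to\infty$ with $1\le j_n\le n$ and $j_n\le j_{n+1}\le j_n+1$, and we put
\[
r_n=10j_n100^{j_n+3},\qquad K_{n,i}=L_n^{100^{\,i-j_n-2}}\quad(-1\le i\le j_n).
\]
From now on, implicit constants may depend on $j_n$. We take $n_0$ so large, and let $j_n$ grow so slowly, that these constants and $S_n$ are at most $K_{n,-1}^{1/100}$. When $n$ is fixed we write $j,r,L,S$ for $j_n,r_n,L_n,S_n$.

\begin{defn}
A \emph{packet} of level $n$, size $\e$ and complexity $K$ is a map $g(z)=\mathsf g(\Lambda M_nz)$. Here $\Lambda$ is an integer matrix with at most $7$ rows and entries of modulus at most $L_n^{1/1000}$, and $\mathsf g$ is a smooth $su(2)$-valued map on the corresponding torus, with $\|\mathsf g\|_s\le\e K^s$ for $s\le r_n$. The packet is \emph{plain} if $\Lambda$ is the identity.
\end{defn}

At each level $n$ we will construct:
\begin{itemize}
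\item plain packets $g_{n,i}$, $0\le i\le j_n$, of size $L_n^{-7/5-i/2}$ and complexity $K_{n,i}$;
\item packets $h_{n,i}$, $0\le i<j_n$, of size $L_n^{-7/5}$ and complexity $K_{n,-1}$.
\end{itemize}
They will be \emph{separated}: the projections of their supports to the circle of the coordinate $u$ will be at mutual distance at least $L_n^{-1/100}$. We will then take
\begin{equation}\label{Pn}
P_n=c\s_3+\Ad(E_n)\Big(\sum_ig_{n,i}+\sum_ih_{n,i}\Big),
\end{equation}
which satisfies (a).

Let $g$ be a packet of level $n+1$, with size $\e$ and complexity $K_{n+1,i}$ as in this list. Thus $\e\le L^{-2.1}$. Put $K=\max(K_{n+1,i},K_{n,-1})\le L^{1/5000}$. We can write
\[
\Ad(E_n^{-1}E_{n+1})g=\tilde{\mathsf g}(\Theta M_nz),\qquad\tilde{\mathsf g}(\theta',\theta'')=\Ad(e^{2\pi\theta''\s_3})\mathsf g(\theta'),
\]
where $\Theta$ is $\Lambda M_{n+1}M_n^{-1}$ with the extra row $(k_{n+1}-k_n)M_n^{-1}$. The matrix $\Theta$ has $\rho\le8$ rows, and $\rho=4$ if $g$ is plain. It satisfies $|\Theta|\le L^{0.54}$.

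We use the algebra $\cW$ with weight $w(\ell)=(1+|\ell|/K)^{r-9}$. The Fourier coefficients of $\tilde{\mathsf g}$ are $\lesssim\e(1+|\ell|/K)^{-r}$, so $\|\tilde{\mathsf g}\|_\cW\lesssim\e K^8$. Define $W_g(u,\theta)$ by
\begin{equation}\label{W}
\partial_uW_g=T_n\big[\Ad(\cE(u))^{-1}\,\tilde{\mathsf g}(\theta+uT_n\Theta M_n\omega)\big]W_g,\qquad W_g(0,\theta)=1.
\end{equation}
Solving this equation in $\cW$, we get $W_g(1,\theta)=e^{\psi_g(\theta)}$ and
\begin{equation}\label{small}
\|\psi_g\|_\cW+\max_u\|W_g(u,\cdot)-1\|_\cW\lesssim\e T_nK^8\le L^{-0.07}.
\end{equation}
In the coordinates of level $n$, these functions will always be evaluated at $\theta=\Theta(0,y)$.

\subsection{Carriers and signals}
The packets $g_{n+1,i}$ with $i\ge j$ are \emph{discarded}. The other packets of level $n+1$, including all the $h_{n+1,i}$, are \emph{retained}. A retained packet has complexity $K_{n+1,i}$ with $-1\le i<j$, and therefore
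\begin{equation}\label{Kbound}
K^{60}\le K_{n,i+1}\le L^{1/10000}.
\end{equation}

We fix the following smooth functions once and for all:
\begin{itemize}
\item $\beta$, supported in $[1/8,7/8]$ and equal to $1$ on $[1/4,3/4]$;
\item $p$, $1$-periodic, with $p(v)=v$ on $[1/4,3/4]$;
\item a partition of unity $\chi_1,\dots,\chi_4$ on $\T^2$, and maps $\tilde y_b:\T^2\to\R^2$ with $\tilde y_b(y)\equiv y$ mod $\Z^2$ on the support of $\chi_b$.
\end{itemize}

Let $g$ be retained. Put $Q=4\lceil K^2\rceil$ and $\cL=\{\ell\in\Z^\rho:|\ell|_\infty<Q/4\}$. Define a loop $\xi:[0,1]\to\R^\rho$ by
\begin{equation}\label{xi}
\xi_\mu(v)=\beta(v)\big(Q\,p(Q^{\mu-1}v)-p(Q^\mu v)-Q/2\big),\qquad1\le\mu\le\rho.
\end{equation}
For $\ell\in\cL$, let $I_\ell$ be the set of $v$ whose first $\rho$ digits in base $Q$ are the $\ell_\mu+Q/2$, and for which the fractional part of $Q^\rho v$ lies in $[1/4,3/4]$. These are disjoint intervals of length $Q^{-\rho}/2$. On $I_\ell$, the fractional parts of $v,Qv,\dots,Q^\rho v$ all lie in $[1/4,3/4]$. Hence $\xi=\ell$ on $I_\ell$.

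Let $\beta_\ell$ be a rescaled copy of a fixed smooth function, rising from $0$ to $1$ within the middle third of $I_\ell$. We apply Lemma \ref{fact} to $\psi_g$, writing later intervals $I_\ell$ to the left. We obtain $a_{\nu,\ell}$ and a remainder $\phi_g$.

For $b\in\{1,\dots,4\}$ and $\nu\in\{1,3\}$, put $R(\xi,y)=\exp\big(\pi\,\xi\cdot\Theta(0,\tilde y_b(y))\,\s_\nu\big)$ and
\begin{equation}\label{path}
X(v,y)=R(\xi(v),y)^{-1}\prod_{\ell\in\cL}\exp\big(\beta_\ell(v)\,\Ad(R(\ell,y))\,a_{\nu,\ell}(\chi_b(y))\big).
\end{equation}
This path starts at $1$ and is constant near $v=0$ and $v=1$. Since $a_{\nu,\ell}(0)=0$, its endpoint is the factor with index $\nu$ in Lemma \ref{fact}, at $\lambda=\chi_b(y)$ and $\theta=\Theta(0,y)$.

On $I_\ell$, the factors to the left of the $\ell$-th one equal $1$, and $R(\xi(v),y)=R(\ell,y)$. Away from the middle thirds, the product does not depend on $v$. Therefore
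\begin{equation}\label{der}
(\partial_vX)X^{-1}=-\pi\,\xi'(v)\cdot\Theta(0,\tilde y_b(y))\,\s_\nu+\sum_{\ell\in\cL}\beta_\ell'(v)\,a_{\nu,\ell}(\chi_b(y)).
\end{equation}
The point of this formula is that the large matrix $\Theta$ appears only as an amplitude, and no longer as a frequency.

We divide the range of $u$ into \emph{slots} $[m/S,(m+1)/S]$, each parametrized by $v=Su-m$. The first slot carries the loop
\begin{equation}\label{marker}
\exp\big(2\pi L^{1/2}u\,\beta(Su)\,\s_3\big).
\end{equation}
Each retained packet then receives eight consecutive slots, assigned in advance. They carry its eight paths \eqref{path}, and the two paths with the same $b$ are consecutive, in the order used in Lemma \ref{fact}. Fewer than $25n$ slots are used.

Multiply \eqref{der} by $S/T_n$, apply $\Ad(\cE(u))$, and sum over the eight slots of $g$. The first term of \eqref{der} then gives the \emph{carrier} of $g$, and the second its \emph{signal}. Both are smooth maps on $\T^3$.

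\begin{lem}\label{cs}
The carrier and the signal of $g$ are plain packets of level $n$ and complexity $K^{20}$. Their sizes are $L^{-7/5}$ and $\e K^{30}$ respectively. The carrier does not depend on $\mathsf g$. If $g$ is plain, its carrier can also be written as a packet of size $L^{-7/5}$ and complexity $K_{n,-1}$.
\end{lem}

\begin{proof}
Each derivative in $(u,y)$ costs a factor $\lesssim SQ^8\lesssim SK^{16}$. The carrier is $\lesssim ST_n^{-1}Q^8|\Theta|\le L^{-1.44}$. By Lemma \ref{fact} and \eqref{small}, the signal is $\lesssim ST_n^{-1}Q^8\|\psi_g\|_\cW\lesssim\e SK^{24}$. The carrier involves only $\Theta$, $Q$ and the slots.

If $g$ is plain, then $\rho=4$. By \eqref{xi}, the carrier is a function of $M_nz$ and of the four periodic variables $QSu,\dots,Q^4Su$. Regard these seven variables as independent. The bound on the amplitude is unchanged, and each derivative now costs only $\lesssim S$. Finally, $Q^4S\le L^{1/1000}$ by \eqref{Kbound}.
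\end{proof}

The last assertion is what prevents the complexities from accumulating from level to level. We now define, for $0\le i<j_n$:
\begin{itemize}
\item $h_{n,i}$ is the carrier of $g_{n+1,i}$, written as in the last assertion of Lemma \ref{cs};
\item $g_{n,i+1}$ is the signal of $g_{n+1,i}$;
\item $g_{n,0}$ is the sum of the carriers and signals of all the packets $h_{n+1,i'}$, and of $T_n^{-1}\partial_u\big(2\pi L^{1/2}u\beta(Su)\big)\s_3$.
\end{itemize}
This is not circular. Since carriers do not depend on $\mathsf g$, the $h_{n,i}$ are defined outright for all $n$. They determine all the $g_{n,0}$. The $g_{n,i}$ are then defined for all $n$ at once, by induction on $i$.

The prescribed complexities follow from Lemma \ref{cs} and \eqref{Kbound}. The prescribed sizes follow from
\[
L_{n+1}^{-7/5-i/2}K^{30}\le L_n^{-7/5-(i+1)/2}.
\]
For $g_{n,0}$, note that the summands have disjoint supports, and that the last one has size $\lesssim L^{-1.49}$ and complexity $\lesssim S$.

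In each slot, everything is supported in $1/8\le v\le7/8$. The carrier vanishes on the $I_\ell$, and the signal is supported in their middle thirds. Distinct packets are thus at distance at least $(6Q^8S)^{-1}\ge L^{-1/100}$ in $u$, so they are separated.

\subsection{Construction of $Z_n$}
Let $\Xi(u,y)$ be the concatenation of the paths placed in the slots, each path multiplying on the left the value already reached. It is constant in $u$ for $u\ge25n/S$. By \eqref{Pn} and the definition of the packets, the solution of the system $E_n^{-1}*P_n$ along the orbit segment $u\mapsto(u,y)$ is $\cE\,\Xi$. By Lemma \ref{fact},
\[
\Xi(1,y)=\prod_{g\text{ retained}}\ \prod_b\exp\big(\chi_b(y)\psi_g+\phi_g(\chi_b(y),\cdot)\big).
\]

Along the same segment, the coordinate $u$ of level $n+1$ varies by $T_n/T_{n+1}<L_{n+1}^{-1/100}$. So the segment meets the support of at most one packet of level $n+1$. By \eqref{W}, the solution of $E_n^{-1}*P_{n+1}$ along it is $\cE W$, where $W=\prod_gW_g$ and at most one factor differs from $1$. In particular, for any ordering of the packets,
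\[
W(1,y)=\prod_{\text{all }g}\ \prod_b\exp\big(\chi_b(y)\psi_g\big).
\]

The two products differ only through the $\phi_g$ and the discarded $\psi_g$. Every mode of $\phi_g$ has $|\ell|\ge K^2$. By the choice of $w$ and $r$, the derivatives of $\phi_g$ of order at most $j$ in $(\lambda,\theta)$ are therefore
\[
\lesssim K^{2j+9-r}\le L^{-j}.
\]
A discarded packet has $\e\le L^{-2.1-3j/4}$, so $\|\psi_g\|_\cW\le L^{-3j/4}$ by \eqref{small}. In all factors, a derivative in $y$ costs $\lesssim K|\Theta|\le L^{0.55}$. Hence $\Delta(y)=\log\big(W(1,y)\,\Xi(1,y)^{-1}\big)$ satisfies
\begin{equation}\label{Delta}
\|\Delta\|_s\le L^{0.6s-j/2}\qquad(s\le j).
\end{equation}

Fix a smooth function $\zeta$ with values in $[0,1]$, equal to $0$ for $u\le1/2$ and to $1$ for $u\ge3/4$. Define
\[
Z_n=E_n\,\cE\,e^{\zeta(u)\Delta(y)}\,\Xi\,W^{-1}\,\cE^{-1}E_n^{-1}.
\]
Then $Z_n=1$ at $u=0$ and at $u=1$. Since $\partial_u\Xi=0$ for $u\ge1/2$, we have, for $0<u<1$,
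\begin{equation}\label{err}
Z_n*P_{n+1}=P_n+T_n^{-1}\zeta'(u)\,\Ad(E_n\cE)\Delta(y).
\end{equation}
The right-hand side is smooth on $\T^3$. So, on both sides of the section $\{u=0\}$, the map $Z_n$ solves the same smooth linear differential equation along the flow, and it equals $1$ on the section. It is therefore smooth on $\T^3$.

\emph{Proof of (b).} The map $\cE e^{\zeta\Delta}\Xi W^{-1}\cE^{-1}$ is a product of at most $L^{0.01}$ unitary factors. By \eqref{W}, \eqref{small}, \eqref{path}, \eqref{marker} and \eqref{Delta}, each factor has derivatives of order $s\le j$ in $(u,y)$ bounded by $L^{0.6s}$. Passing to the variable $z$ costs $\lesssim L^{1.01}$ per derivative, and so does differentiating $E_n$. Thus \eqref{leib} gives $\|Z_n\|_s\le L^{2s}$. The second bound in (b) follows in the same way from \eqref{Delta} and \eqref{err}.

\emph{Proof of (c).} For $u\ge25n/S$ we have $\Xi=e^{-\Delta}W(1,y)$. By \eqref{small} and \eqref{Delta}, $|Z_n-1|\lesssim L^{-0.07}$ there.

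\emph{Proof of (d).} For $1/4\le Su\le3/4$, we have $\zeta=0$ and $\Xi=\exp(2\pi L^{1/2}u\s_3)$, which commutes with $E_n$ and $\cE$. By \eqref{small},
\[
Z_n=\exp(2\pi L^{1/2}u\s_3)+O(L^{-0.07}).
\]
Let $m$ be the first row of $M_n$. Since $m\cdot\omega=1/T_n$, the Diophantine condition gives $|m|\ge L^{0.98}$. Put $w_n=m/(4L^{1/2}|m|^2)$, so that $|w_n|\le L^{-7/5}$. Translation by $w_n$ increases $u$ by $L^{-1/2}/4$, and $e^{\pi\s_3/2}=\s_3$. So (d) holds on the set $1/4\le Su\le1/2$.

This proves Proposition \ref{main}.\qed

\subsection{The case of a general compact Lie group}
Let $d\ge2$, let $G$ be non-abelian, and write $C=\iota(e^{c\s_3})C'$ as in \S\ref{roots}. Let $A$ and $B$ be the $SU(2)$-valued maps just constructed, seen as functions of the first two coordinates of $\T^d$. Then $\iota(A)C'$ is smooth and homotopic to a constant, and $\iota(B)$ conjugates it to $C$. The map $\Ad(B)$ is a continuous function of $\iota(B)$, so $\iota(B)$ is not continuous. By \S\ref{toy}, $(\a,\iota(A)C')$ is not continuously conjugate to any constant. This proves Theorem \ref{counter}.\qed

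\end{document}
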